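\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\orb}{{\rm orb}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Generation by a Sylow subgroup and an element]{On the generation of simple groups by \\ a Sylow subgroup and an element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple group, let $P$ be a Sylow $r$-subgroup and let $x \in G$ be nontrivial. For all but finitely many $G$, and with no restriction on $r$ or $x$, we determine exactly when $G = \la P,x^g\ra$ for some $g \in G$. The only obstructions are a count of orbits in alternating groups and a count of fixed vectors in classical groups. For large groups, this extends a theorem of Burness and Guralnick from the prime $2$ to all primes.
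\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By a theorem of Guralnick and Kantor \cite{GK}, every finite simple group $G$ has a cyclic subgroup which generates $G$ together with a suitable conjugate of any given nontrivial element. For applications to arbitrary finite groups one wants similar statements for Sylow subgroups, since these can be combined with the Frattini argument. Early results of this kind are in \cite{AG,Gur}. More recently, Breuer and Guralnick \cite{BrG} conjectured that $G$ is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup for any prime divisors $r,s$ of $|G|$, and they proved this for alternating and sporadic groups. For fixed $r$ and $s$ there are at most finitely many exceptions \cite[Corollary 19]{BGG}.

Much more is known for two primes. Let $G$ be of Lie type in characteristic $p$ and let $P$ be a Sylow $r$-subgroup. If $r \in \{2,p\}$, then \emph{every} nontrivial $x \in G$ has a conjugate which generates $G$ with $P$. This is \cite[Proposition 2.3]{BrG} for $r=p$, and it is the main theorem of Burness and Guralnick \cite{BuG} for $r=2$. The examples in \cite[Remark 1]{BuG} show that the statement fails for alternating groups, and for other primes, because $P$ and $x$ can have too many orbits or too many fixed vectors. In this paper we show that, once $G$ is large, obstructions of this elementary kind are the only ones.

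If $G=A_n$, write $\orb(P)$ and $\orb(x)$ for the numbers of orbits of $P$ and $\la x\ra$ on $\{1,\ldots,n\}$. Now suppose $G$ is classical, so $G$ is one of ${\rm L}_n(q)$, ${\rm U}_n(q)$, ${\rm PSp}_n(q)$, ${\rm P\Omega}_n^{\epsilon}(q)$, where $n \geq 2,3,4,7$ respectively (and $q$ is odd for orthogonal groups of odd dimension). Let $V$ be the natural module. We lift $x$ and $P$ to an element and a Sylow subgroup of the corresponding quasisimple subgroup of ${\rm SL}(V)$, and we write $\nu(x)$ for the codimension of the largest eigenspace of $x$ over the algebraic closure. Set $\delta=1$ if $G$ is symplectic and $q$ is even, and $\delta=0$ otherwise.

\begin{theorem}\label{t:main}
There is an absolute constant $c_0$ with the following property. Let $G$ be a finite nonabelian simple group with $|G| \geq c_0$, let $r$ be a prime divisor of $|G|$, let $P$ be a Sylow $r$-subgroup and let $1 \ne x \in G$. Then $G = \la P,x^g\ra$ for some $g \in G$ if and only if neither of the following holds:
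\begin{itemize}
\item[{\rm (i)}] $G=A_n$ and $\orb(P)+\orb(x) > n+1$.
\item[{\rm (ii)}] $G$ is classical in characteristic $p$, $r \notin \{2,p\}$ and $\nu(x) < \dim C_V(P)+\delta$.
\end{itemize}
\end{theorem}

In particular, we can say exactly to which primes the theorem of Burness and Guralnick extends.

\begin{corol}\label{c:all}
Let $G$ be a simple group of Lie type in characteristic $p$ with $|G| \geq c_0$ and let $P \ne 1$ be a Sylow $r$-subgroup. There is a nontrivial $x \in G$ with $G \ne \la P,x^g\ra$ for all $g \in G$ if and only if $G$ is classical, $r \notin\{2,p\}$ and $\dim C_V(P) \geq 2$, with strict inequality if $G$ is orthogonal. In particular, there is no such element if $r=3$ or if $G$ is exceptional.
\end{corol}

A special case of Theorem \ref{t:main} also removes the dependence on the primes in \cite[Corollary 19]{BGG}.

\begin{corol}\label{c:two}
The Breuer--Guralnick conjecture holds for all simple groups of order at least $c_0$.
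\end{corol}

\begin{remk}
We add three comments on Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] The integer $\dim C_V(P)$ is easy to compute (see Section \ref{ss:syl}). For ${\rm L}_n(q)$ it is the remainder when $n$ is divided by the order of $q$ modulo $r$. Hence for each prime $r \geq 5$ there are infinitely many exceptions in Corollary \ref{c:all}.
\item[(b)] The element $x$ has arbitrary order. The usual reduction to elements of prime order is not available, because every power of $x$ of prime order may satisfy (i) or (ii) when $x$ does not.
\item[(c)] Our proof uses the classification of finite simple groups and does not give a value for $c_0$. We make no claim about the finitely many groups of smaller order.
\end{itemize}
\end{remk}

Let $\mathbb{P}(x)$ be the probability that $G = \la P,x^g\ra$ for a uniformly random $g \in G$. Most of the paper is devoted to the following quantitative statement.

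\begin{theorem}\label{t:prob}
There is an absolute constant $c>0$ such that the following holds for every sufficiently large simple group $G$ of Lie type in characteristic $p$. Let $P \ne 1$ be a Sylow $r$-subgroup with $r \notin\{2,p\}$ and let $1 \ne x \in G$. If $G$ is classical, assume $\nu(x) \geq \dim C_V(P)+\delta$. Then $\mathbb{P}(x) \geq c$. Moreover, for groups of bounded rank $\mathbb{P}(x) \to 1$ as $|G| \to \infty$, uniformly in $r$ and $x$.
\end{theorem}

The method of \cite{GK,BuG} rests on the inequality
\[
1-\mathbb{P}(x) \leq \Sigma(x) := \sum_{H} \fpr(x,G/H), \qquad \fpr(x,G/H) = \frac{|x^G \cap H|}{|x^G|},
\]
where $H$ runs over the maximal overgroups of $P$. We use it for exceptional groups in Section \ref{s:excep}. It cannot work in general. For example, if $G={\rm L}_n(2)$ with $n=2\cdot 3^k+3$, $r=3$ and $x$ is a transvection, then the reducible subgroups alone contribute $7/4+o(1)$ to $\Sigma(x)$.

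Classical groups are treated in Section \ref{s:class} by two other methods. In bounded dimension we show that $P$ and a generic conjugate of $x$ generate a dense subgroup of the ambient algebraic group, by finding larger and larger tori in its closure. The passage from dense subgroups to finite groups follows \cite{BGG,GLLS}. In large dimension we isolate an event of probability bounded away from $0$, on which the maximal overgroups of $P$ are negligible. Here we are guided by the observation of Frohardt and Magaard \cite{FM} that small invariant subspaces mostly lie in eigenspaces. Both methods exploit elements whose nontrivial eigenvalues are simple; generation by pairs of such elements is studied in \cite{GNP}. Alternating groups are handled in Section \ref{s:alt}.

\section{Exceptional groups}\label{s:excep}

Throughout Sections \ref{s:excep} and \ref{s:class} we assume $r \notin \{2,p\}$. If $H$ is a maximal subgroup containing $P$, then by \cite[Lemma 2.2]{BuG} the number of conjugates of $H$ containing $P$ is
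\begin{equation}\label{e:count}
n(H,P) = |N_G(P):N_H(P)|.
\end{equation}
So the class of $H$ contributes $n(H,P)\,\fpr(x,G/H)$ to $\Sigma(x)$.

We begin with some remarks on all groups of bounded rank. Write $G=(\bG^F)'$, where $\bG$ is a simple adjoint algebraic group of rank $\ell$ with Weyl group $W$, and $F$ is a Steinberg endomorphism. We normalize $q$ so that $|\mathbf{X}^F| \asymp q^{\dim \mathbf{X}}$ for connected $F$-stable subgroups $\mathbf{X}$; for Suzuki and Ree groups the field size is then $q^2$. In this section $q \to \infty$, and implied constants depend only on $\ell$.

If $P$ lies in a closed subgroup $\bH$ with $\bH^{\circ}$ reductive, then $P$ normalizes a maximal torus of $\bH^{\circ}$ \cite[II.5.16]{SS}. In particular, $P$ has a bounded number of generators, so $C_{\bG}(P)$ has a bounded number of components, and $P$ is abelian if $r \nmid |W|$. Set $\bC = C_{\bG}(P)^{\circ}$, which is reductive. We say that $H$ is of \emph{subfield type} if $(\bG^{F_0})' \leq H \leq \bG^{F_0}$ for some Steinberg endomorphism $F_0$.

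\begin{lem}\label{l:sub}
We have $n(H,P) = O(|C_G(P):C_H(P)|)$. If $\dim x^{\bG} > \dim \bC$, then the maximal subgroups of subfield type and those of bounded order contribute $o(1)$ to $\Sigma(x)$.
\end{lem}

\begin{proof}
The $r'$-group $N_G(P)/PC_G(P)$ acts faithfully on $P/\Phi(P)$, so it has bounded order if $r$ divides $|W|$. Otherwise $P$ is abelian and this group acts faithfully on the set of characters of $P$ occurring in the Lie algebra of $\bG$. The first claim now follows from \eqref{e:count}.

A class of subgroups of bounded order contributes $O(|C_G(P)|/|x^G|) = O(q^{-1})$. Let $H$ be of subfield type with parameter $q_0$. Then $n(H,P) = O((q/q_0)^{\dim \bC})$, and the Lang--Steinberg theorem gives $\fpr(x,G/H) = O((q_0/q)^{\dim x^{\bG}})$. So the contribution is $O(q_0/q)$, which is $O(q^{-1/\dim \bG})$ because $|G:H| \geq q$. Finally, $G$ has $O(\log\log q)$ classes of maximal subgroups \cite[Theorem 1.3]{LMS}.
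\end{proof}

For exceptional groups, define $N,\alpha,\beta,\gamma$ as follows:
\[
\begin{array}{c|cccc}
G & N & \alpha & \beta & \gamma \\ \hline
E_8(q) & 3 & 12 & 24 & 58 \\
E_7(q) & 3 & 6 & 12 & 34 \\
E_6^{\epsilon}(q) & 1 & 4 & 6 & 22 \\
\mbox{otherwise} & 0 & \ell & \ell & 2\ell
\end{array}
\]
Every nontrivial class of $\bG$ has dimension at least $\gamma$. By \cite[Theorem 8]{LSe}, a maximal subgroup $H$ of $G$ has bounded order, or is of subfield type, or equals $G \cap \bH$ for a maximal $F$-stable subgroup $\bH$ of positive dimension, which is parabolic or reductive. In the last case, \cite[Theorems 1 and 2]{LLS} give $\fpr(x,G/H) = O(q^{-\alpha})$, and $\fpr(x,G/H)=O(q^{-\beta})$ if $\bH$ is reductive.

\begin{lem}\label{l:cent}
Let $G$ be exceptional with $q$ large. Then $\bC$ has at most $N$ positive roots. It is a torus if $(G,r)$ is $(E_7(q),7)$ or $(E_6^{\epsilon}(q),5)$, and it is a torus of dimension at most $\ell-2$ if $r=3$.
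\end{lem}

\begin{proof}
Suppose $r \geq 5$. By \cite[Theorems 5.14 and 8.4]{Malle}, $N_G(P)$ normalizes a Sylow $d$-torus $\mathbf{S}$, where $d$ is the order of $q$ modulo $r$ (with the usual modification for Suzuki and Ree groups). The group $C_{\bG}(\mathbf{S})$ is a torus, except that its derived subgroup has type $A_1$ for $E_6^{\epsilon}$ and one value $d \in \{5,10\}$, type $A_1^3$ or $A_2$ for $E_7$ and $d \in \{4,5,8,10,12\}$, and type $A_1$ or $A_2$ for $E_8$ and $d \in \{7,9,14,18\}$ (see \cite{BMM}). The claims follow by comparing the $p$-parts of $|C_G(P)|$ and $|N_G(\mathbf{S})|$.

Now let $r=3$. Since $C_G(P)/Z(P)$ is a $3'$-group, $\bC$ is a torus. (A Suzuki factor could only occur in ${}^2F_4(q^2)$, where an element of order $3$ has centralizer ${\rm SU}_3(q^2)$.) Also $P$ is nonabelian, because $G$ contains $G_2(q)$ or ${\rm SU}_3(q^2)$. So the Weyl group of the Levi subgroup $C_{\bG}(\bC) \geq P$ has order divisible by $3$, and this forces $\dim \bC \leq \ell-2$.
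\end{proof}

\begin{thm}\label{t:ex}
If $G$ is exceptional, or if $G={\rm PSp}_4(q)$ and $r=3$, then $\Sigma(x)=o(1)$.
\end{thm}

\begin{proof}
Let $G$ be exceptional. We have $\dim \bC \leq \ell+2N<\gamma$, so by Lemma \ref{l:sub} it suffices to show that each class of subgroups $H=G \cap \bH$ contributes $O(q^{-1})$.

If $\bH$ is parabolic, then the $p'$-group $P$ lies in a Levi factor, so $\bH \cap \bC$ is a parabolic subgroup of $\bC$. Thus $n(H,P) = O(q^N)$, and $N<\alpha$.

Now let $\bH$ be reductive. We may assume $\dim \bC \geq \beta$. By Lemma \ref{l:cent}, this excludes $r=3$, the group $E_8(q)$ and the pair $(E_7(q),7)$. Let $\mathbf{T}$ be a $P$-invariant maximal torus of $\bH^{\circ}$ and put $m=\dim \mathbf{T}$ and $m_0 = \dim C_{\mathbf{T}}(P)$. Then
\[
n(H,P) = O(q^{\dim \bC-m_0}).
\]
Since $P$ acts on $\mathbf{T}$ through a section of $W$, either $m_0=m$, or $r=5$, $\bG$ has type $E_6$ or $E_7$ and $m_0=m-4$. In the second case $m \geq 6$. Indeed, if $m \leq 5$ then \cite{LSe} shows that $\bH^{\circ}$ is a product of at most two simple groups of type $A_1$, $A_2$, $G_2$, $C_3$, $C_4$, $D_4$ or $F_4$, so its root system has no automorphism of order $5$.

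In particular $m_0 \geq 1$, which settles the case where $\bC$ is a torus because $\ell \leq \beta$. Two cases remain. If $G=E_7(q)$ then $\dim \bC \leq 13$, so we are done unless $m=m_0=1$, when $\dim \bH \leq 3$. If $G=E_6^{\epsilon}(q)$ and $r \geq 7$ then $\dim \bC \leq 8$, so we are done unless $m=m_0 \leq 2$, when $\dim \bH \leq 14$. In both situations the trivial bound $\fpr(x,G/H) = O(q^{\dim \bH-\gamma})$ suffices.

Finally, let $G={\rm PSp}_4(q)$ and $r=3$. Then $P$ contains the $3$-torsion of a maximal torus, and $\bC$ is that torus. By \cite[Tables 8.12--8.14]{BHR}, a maximal overgroup of $P$ not covered by Lemma \ref{l:sub} has the form $G \cap \bH$, with $\bH$ parabolic or reductive of rank $2$. As above we get $n(H,P)=O(1)$, and $\fpr(x,G/H) \leq 4/3q$ by \cite{LSa}.
\end{proof}

\section{Classical groups}\label{s:class}

In this section we replace $G$ by the corresponding quasisimple subgroup of ${\rm SL}(V)$, which does not change $\mathbb{P}(x)$. Let $\F$ be the field of definition of $V$, let $f=|\F|$ and let $(\,,)$ be the defining form. Set $\theta=f$ if $G$ is linear and $\theta=f^{1/2}$ otherwise. We write $I(U)$ for the isometry group of a nondegenerate subspace $U$. In the linear case all subspaces count as nondegenerate and $I(U)={\rm GL}(U)$.

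\subsection{Sylow subgroups}\label{ss:syl}

We recall the structure of $P$ from \cite{Weir}. There is an orthogonal decomposition
\[
V = V_0 \perp V_+, \qquad V_+ = V_1 \perp \cdots \perp V_w,
\]
where $V_0=C_V(P)$ and $r \nmid |I(V_0)|$, and where $V_1, \ldots, V_w$ are isometric, of the least dimension $e$ for which $r$ divides $|I(V_i)|$. Put $a=\dim V_0$. Then $a \leq e$, with strict inequality unless $G$ is orthogonal. In particular $a \leq n/2$.

An element $y_i \in I(V_i)$ of order $r$ has $e$ distinct eigenvalues on $V_i$, none equal to $1$, so $e<r$. Its centralizer $D_i$ in $I(V_i)$ is cyclic of order $\theta^e \pm 1$. As a $\la y_i\ra$-module, $V_i$ is irreducible or the sum of two totally singular irreducibles. These irreducibles have dimension $e'$, the order of $f$ modulo $r$. Finally, $P = (C \wr R) \cap G$, where $C$ and $R$ are Sylow $r$-subgroups of $D_1$ and $S_w$. We take the $y_i$ to be the copies of $y_1$ in this wreath product.

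The \emph{basic elements} of $P$ are the $y_i$ if $e \geq 2$, and the $y_iy_j^{-1}$ with $i \ne j$ if $e=1$. They generate an elementary abelian group $E$. Over the algebraic closure, $V_+$ is a sum of distinct nontrivial characters of $E$. For large $n$, the group $E$ is the unique elementary abelian subgroup of $P$ of maximal rank \cite[Theorem 4.10.2]{GLS}.

\begin{lem}\label{l:nec}
If $\nu(x)<a+\delta$, then $G \ne \la P,x\ra$.
\end{lem}

\begin{proof}
Here $\nu(x)<n/2$, so the largest eigenspace $K$ of $x$ is defined over $\F$. If $K \cap V_0 \ne 0$ then $\la P,x\ra$ is reducible. Otherwise $\delta=1$, $K=C_V(x)$ and $V=K \oplus V_0$. The quadratic forms which polarize to $(\,,)$ are the forms $Q+(\,\cdot\,,u)^2$ with $u \in V$, where $Q$ is any one of them. Some form is fixed by $P$, as $|P|$ is odd, and some form is fixed by $x$, by \cite{Dye}. So the two sets of fixed forms correspond to cosets of $V_0$ and $K$, and these cosets meet.
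\end{proof}

For the rest of Section \ref{s:class}, we assume that $x$ is noncentral and $\nu(x) \geq a+\delta$.

\subsection{Groups of bounded dimension}\label{ss:bdd}

Let $k = \overline{\F}_p$ and let $\mathbb{K}$ be an algebraically closed field of infinite transcendence degree over $k$. In this subsection we extend scalars to $\mathbb{K}$, and $\bG$ is the connected group ${\rm SL}(V)$, ${\rm Sp}(V)$ or ${\rm SO}(V)$ corresponding to $G$. Fix $z=x^g$, where $g$ is a generic point of $\bG$ over $k$.

Call a semisimple element $y \in \bG(k)$ \emph{tame} if it has odd order greater than $1$ and all its eigenvalues other than $1$ are simple. For ${\rm Sp}(V)$ and ${\rm SO}(V)$ we also require $\dim [V,y] \geq 4$. Let $T(y)$ be the torus consisting of the elements of $\bG$ which commute with $y$ and act trivially on $C_V(y)$.

\begin{lem}\label{l:key}
Let $y$ be tame and let $\bH$ be the closure of $\la y,z\ra$. Then $T(y) \leq \bH$. If $\nu(x) \geq \dim C_V(y)+\delta$, then $\bH=\bG$.
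\end{lem}

\begin{proof}
\emph{Step 1. An irreducible section.} Let $v_1,v_2,\ldots$ be a basis of $[V,y]$ consisting of eigenvectors of $y$, and let $z_{ij}$ be the coefficient of $v_j$ in $v_iz$ modulo $C_V(y)$. We claim that $z_{ij} \ne 0$, except possibly when there is a form and $(v_i,v_j) \ne 0$. As $g$ is generic, it suffices to show that this entry does not vanish on all of $x^{\bG}$. Suppose it does. By Witt's lemma, for every singular vector $v$ we then have $vx \in \la v \ra$ if $i \ne j$, and $vx=0$ if $i=j$. Both are impossible, as $x$ is invertible and noncentral.

Let $V'$ be the smallest $z$-invariant subspace containing $[V,y]$, let $V''$ be the largest $z$-invariant subspace of $V' \cap C_V(y)$, and set $S=V'/V''$. Both subspaces are $\bH$-invariant, and $\bH$ acts on $V''$ and $V/V'$ through the finite group $\la z \ra$. An $\bH$-submodule of $V'$ which does not lie in $C_V(y)$ contains some $v_i$. By the claim it contains every $v_i$, so it equals $V'$. Hence $S$ is irreducible. If there is a form, then $V''$ is the radical of $V'$, so $S$ is nondegenerate.

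Let $\bL={\rm SL}(S)$ if $\bG={\rm SL}(V)$. Otherwise let $\bL={\rm SO}(S)$ if $\bH$ preserves a nonzero quadratic form on $S$, and $\bL={\rm Sp}(S)$ if it does not. By irreducibility, such a form is unique up to scalars and polarizes to a nonzero multiple of $(\,,)$. Then $\bH$ normalizes $\bL$, and $y$ acts as an element of $\bL$.

By Witt's lemma, every element of $\bL$ is induced by an element of $\bG$ stabilizing $V'$ and $V''$. (Suppose $\bG={\rm SO}(V)$, $p=2$ and $V''$ contains a nonsingular vector. Then each element of ${\rm Sp}(S)$ lifts to an isometry of $V'$, by adding suitable multiples of that vector.) We speak of the \emph{outer case} if $\bL={\rm SO}(S)$, $\dim S$ is even and $z$ does not act as an element of $\bL$.

\smallskip

\emph{Step 2. On $S$, the set $y^{\bL}z^{\bL}$ is dense in $\bL z$.} We use a tangent space calculation going back to Weil \cite{Weil}. The morphism $(h_1,h_2) \mapsto y^{h_1}z^{h_2}(yz)^{-1}$ lifts to the simply connected cover of $\bL$. If $\mathfrak{l}$ is the Lie algebra of this cover, then the differential at $(1,1)$ has image $[\mathfrak{l},y]+[\mathfrak{l},z]$. So it suffices to show that $\bH$ fixes no nonzero vector in $\mathfrak{l}^*$.

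If $p=2$ and $\bL={\rm Sp}(S)$, then $\mathfrak{l}^*$ is the space of quadratic forms on $S$, and we are done by the definition of $\bL$. In all other cases $\mathfrak{l}^*$ is the Lie algebra of the adjoint group, which embeds in ${\rm End}(S)/\mathbb{K}$. Suppose $A \in {\rm End}(S)$ is fixed modulo scalars. Then $A$ commutes with the $p'$-element $y$, and $Az-zA=\lambda z$ for some $\lambda \in \mathbb{K}$. As $A$ preserves the eigenspaces of $y$, the $(1,1)$ entry of $Az-zA$ is zero. Since $z_{11} \ne 0$ we get $\lambda=0$, and $A$ is scalar by Schur's lemma.

\smallskip

\emph{Step 3. A large torus.} Let $\rho$ be the rank of $\bL$, reduced by $1$ in the outer case. The characteristic polynomials of the elements of $\bL z$ form a set of dimension $\rho$. By Steps 1 and 2, those of the elements of $yx^{\bG}$ form a set of dimension at least $\rho$. Hence the eigenvalues of the generic element $yz$ generate a field of transcendence degree at least $\rho$ over $k$. Its eigenvalues on $V''$ and $V/V'$ lie in $k$.

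It follows that the closure of $\la yz\ra$ in ${\rm GL}(S)$ contains a $\rho$-dimensional torus $T$ of $\bL$. All weight spaces of $T$ on $S$ are $1$-dimensional, except that the zero weight space is a plane in the outer case. The same argument applies to $y^2z$, because $y^2$ is tame and $\la y^2\ra = \la y \ra$.

\smallskip

\emph{Step 4. The group $\mathbf{J}$ induced by $\bH^{\circ}$ on $S$ is $\bL$.} We have $T \leq \mathbf{J} \leq \bL$. By Clifford's theorem, $S$ is the sum of $b$ pairwise nonisomorphic irreducible $\mathbf{J}$-modules, and these are permuted transitively by $\la yz,y^2z\ra$. Now $yz$ fixes each summand containing a $1$-dimensional weight space of $T$. So it fixes every summand, unless $b=\dim S \geq 4$ and it acts as a transposition. The same holds for $y^2z$, and thus $b=1$.

Suppose we are in the outer case and $T$ is a maximal torus of $\mathbf{J}$. Since $yz$ centralizes $T$, it acts on $\mathbf{J}$ as an element of $T$. By Schur's lemma $yz$ is then scalar on the zero weight space, so it lies in $\bL$, a contradiction. Therefore in all cases $\mathbf{J}$ is a connected irreducible subgroup of maximal rank in $\bL$. The only proper such subgroup is ${\rm SO}(S)<{\rm Sp}(S)$ with $p=2$. Its normalizer preserves a quadratic form, so it is excluded by the definition of $\bL$.

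\smallskip

\emph{Step 5. Conclusion.} As $y$ is semisimple, $C_{\bH}(y)^{\circ}$ maps onto $C_{\bL}(y)^{\circ}$ \cite[9.6]{Borel}. So some torus in $C_{\bH}(y)$ induces the same group on $S$ as $T(y)$. This torus is trivial on $V''$, $C_S(y)$ and $V/V'$, hence on $C_V(y)$. It therefore equals $T(y)$.

Now assume $\nu(x) \geq \dim C_V(y)+\delta$. The $\bG$-orbit of $C_V(y)$ is dense in the Grassmannian, so $C_V(y)$ contains no eigenvector of $z$. The same is true in $V^*$, and thus $S=V$. If $\delta=1$, consider the $n$-dimensional variety of quadratic forms polarizing to $(\,,)$, on which $\bG$ is transitive. The fixed loci of $y$ and $x$ have dimensions at most $\dim C_V(y)$ and $n-\nu(x)$. These sum to less than $n$, so generic translates of the loci are disjoint. In every case we get $\bL=\bG$.
\end{proof}

\begin{prop}\label{p:dense}
The group $\la P,z\ra$ is dense in $\bG$, except possibly when $G={\rm Sp}_4(q)$ and $r=3$.
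\end{prop}

\begin{proof}
Let $\bH$ be the closure. First note that $P$ contains a tame element $y$ with $[V,y] = V_1 \oplus \cdots \oplus V_j$ for some $j$. A basic element will do, unless $G$ is symplectic or orthogonal and $e=2$. In that case take $y=y_1y_2^2$ if $r \geq 5$. If $r=3$, then $w \geq 3$ and we take $y=y_1\sigma$ with $\sigma=(1,2,3) \in R$. Its nontrivial eigenvalues are the six primitive ninth roots of unity.

Suppose $\bH$ contains such an element $y$ with $j<w$. Let $y'=y_{j+1}$ if $e \geq 2$, and $y'=y_1^{-1}y_{j+1}$ if $e=1$. Then $y'$ centralizes $T(y)$, which lies in $\bH$ by Lemma \ref{l:key}. The elements of odd order are dense in $T(y)$, so one of them, say $h$, is such that $hy'$ is tame and $[V,hy'] = V_1 \oplus \cdots \oplus V_{j+1}$. By induction, $\bH$ contains a tame element with fixed space $V_0$. Now apply the second part of Lemma \ref{l:key}.
\end{proof}

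\begin{thm}\label{t:bdd}
If $n$ is bounded, then $\mathbb{P}(x) \to 1$ as $q \to \infty$, uniformly in $r$ and $x$.
\end{thm}

\begin{proof}
By Theorem \ref{t:ex} we may assume that $\la P,z\ra$ is dense. Then the orbit of $z$ under $C_{\bG}(P)$ has dimension $\dim C_{\bG}(P)$. It is not open in $x^{\bG}$, since otherwise it would contain a $k$-point and $\la P,z\ra$ would be finite. Hence $\dim x^{\bG}>\dim C_{\bG}(P)$.

Now pass to the adjoint group. By Larsen and Pink \cite[Theorem 0.5]{LP}, there is a constructible family of proper closed subgroups, depending only on the root system, such that every finite subgroup lying in no member is of subfield type. Let $Y$ be the set of $h \in \bG$ such that $\la P,x^h\ra$ lies in a member. Since $P$ is boundedly generated, $Y$ is constructible of bounded complexity. It misses the generic point, so $|Y \cap G| = O(|G|/q)$ by \cite[Theorem 4.2]{LP}. If $h \in G \setminus Y$, then every maximal overgroup of $\la P,x^h\ra$ in $G$ is of subfield type, and we conclude by Lemma \ref{l:sub}.
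\end{proof}

\subsection{Groups of large dimension}\label{ss:large}

We return to the finite space $V$. In this subsection $n \to \infty$, and all estimates are uniform in $q$, $r$ and $x$. Let $z$ be a uniformly random conjugate of $x$ and put $s=\nu(x)$. Let $m=\dim V_+ \geq n/2$ and let $\pi: V \to V_+$ be the projection.

Let $\mathcal{X}$ be the set of irreducible $P$-submodules of $V_+$ and put $t=|\mathcal{X}|$. Each $X \in \mathcal{X}$ is the sum of $r^i$ irreducible $E$-modules for some $i \geq 0$, and $P$ permutes these as a Sylow $r$-subgroup of $S_{r^i}$. Each value of $i$ occurs at most $2(r-1)$ times, so $t = O(r\log n)$.

\begin{lem}\label{l:est}
The following hold:
\begin{itemize}
\item[{\rm (i)}] $\sum_{X \in \mathcal{X}} f^{-\dim X}<3$.
\item[{\rm (ii)}] $2^t \leq \prod_{X \in \mathcal{X}} (2\dim X) = \theta^{o(n)}$.
\item[{\rm (iii)}] $|N_G(P):P| \leq n^w\theta^{a^2+O(a)+n+o(n)}$.
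\end{itemize}
\end{lem}

\begin{proof}
Since $f^{e'}>r$, the sum in (i) is at most $2r\sum_{i \geq 0} r^{-r^i}<3$. The product in (ii) is at most $(2n/t)^t$, which is $2^{o(n)}$ if $t \leq n/\log n$. Otherwise $r>\sqrt{n}$, so $f^n \geq r^t \geq n^{t/2}$, while the product is at most $(2\log n)^t$.

For (iii), note that $M=N_G(P)$ normalizes $E$ and permutes its $m$ characters on $V_+$. Some $w$ of these generate the character group, so $|M:C_M(E)| \leq n^w$. Next, $C_M(E) \leq I(V_0) \times D_1 \times \cdots \times D_w$ is the direct product of an $r$-group and an $r'$-group. Both are normal in $M$, so $C_M(E) \leq PC_G(P)$. Finally, an element of $C_G(P)$ is determined by its action on $V_0$ and on one $V_i$ from each $P$-orbit. Thus $|C_G(P)| \leq |I(V_0)|\,2^t\theta^m$.
\end{proof}

The \emph{Gram datum} of a tuple of vectors is the list of values taken on it by $(\,,)$ and by the quadratic form, if there is one. For a single vector we call this its \emph{norm}. In the linear case we allow vectors from both $V$ and $V^*$, and the datum records the natural pairing.

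\begin{lem}\label{l:vec}
The following hold:
\begin{itemize}
\item[{\rm (i)}] Fix vectors $v_1,\ldots,v_j$ with $j \leq 2$, and a set $Y$ of $j$-tuples. The probability that the $2j$ vectors $v_i$, $v_iz$ are linearly independent and $(v_1z,\ldots,v_jz) \in Y$ is at most $|Y|f^{-jn+O(1)}$.
\item[{\rm (ii)}] Let $Z$ be nondegenerate with $\dim Z \geq n/2$. Choose $v$ uniformly from the nonzero vectors of a given norm in $Z$, or from those in an affine hyperplane of $Z$ not containing $0$. Then $v$ lies in a given subspace of codimension $d$ in $Z$ with probability at most $f^{-d}+O(q^{-n/20})$.
\item[{\rm (iii)}] Let $j$ be bounded and let $Z$ be nondegenerate with $\dim Z \to \infty$. Then all possible Gram data of $j$-tuples in $Z$ occur equally often, up to a factor $1+o(1)$, and almost all tuples with a given datum are linearly independent.
\end{itemize}
\end{lem}

\begin{proof}
Suppose a quadratic or Hermitian form has rank $\rho$ on the direction of an affine subspace. It is well known that it then takes each value in $\F_q$ there with frequency $q^{-1}(1+O(q^{1-\rho/2}))$. This gives (ii), after enlarging the subspace so that $d \leq \lceil n/20 \rceil$. It gives (iii) by choosing the vectors one at a time. For (i), the distribution of $z$ is invariant under conjugation by the stabilizer of $(v_1,\ldots,v_j)$. By Witt's lemma and (iii), the orbits of this stabilizer on the tuples in question have size at least $f^{jn-O(1)}$.
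\end{proof}

Fix a basis $\mathcal{B}$ of $V_+$ in which each vector lies in an irreducible $E$-submodule. Let $\mathcal{E}$ be the event that the following conditions hold:
\begin{itemize}
\item[(E1)] $V_0$ contains no nonzero $z$-invariant subspace.
\item[(E2)] Each $X \in \mathcal{X}$ contains a vector in $\mathcal{B}$ which is not an eigenvector of $z$.
\item[(E3)] If $\delta=1$, then $\la P,z\ra$ fixes no quadratic form polarizing to $(\,,)$.
\end{itemize}
In the linear case we also impose (E1) and (E2) on $V^*$, using the dual basis. If $\delta=1$, we write $Q_+$ for the unique $P$-invariant quadratic form on $V_+$ which polarizes to $(\,,)$.

\begin{prop}\label{p:event}
For large $n$, the probability of $\mathcal{E}$ is at least a positive absolute constant.
\end{prop}

\begin{proof}
With probability at least $1-n^2f^{-n/2+O(1)}$, no vector in $\mathcal{B}$ lies in an eigenspace of dimension at most $n/2$. So we may replace (E2) by the condition that no $X \in \mathcal{X}$ lies in an eigenspace $K$ of dimension greater than $n/2$. Let $s_0$ be a large constant, to be chosen in Case 1.

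\smallskip

\emph{Case 1. $s \geq s_0$.} It is equivalent to fix $z$ and conjugate $P$ at random. Choose a basis of $V_0$ which is orthogonal if $G$ is unitary, or orthogonal with $q$ odd, and is a symplectic basis for $(\,,)$ in the other cases with a form. We reveal its random image one vector at a time. In the linear case we alternate between a basis of $V_0$ and the dual basis of $C_{V^*}(P)$. By Witt's lemma, each new vector is distributed as in Lemma \ref{l:vec}(ii), for a subspace $Z$ which has a complement spanned by earlier vectors.

Suppose $i<a$ vectors have been revealed, and that their span $U$ contains no eigenvector of $z$ over the algebraic closure. This property persists if, for each eigenspace $K_{\lambda}$, the next vector avoids the subspace $N_{\lambda}$ of $\F$-rational vectors in $K_{\lambda}+U$. The codimension of $N_{\lambda}$ is at least $s-i \geq a-i$, and it is at least $n/6$ unless $\dim K_{\lambda}>n/3$. At most two eigenspaces have dimension greater than $n/3$. If there are two and $f=2$, then they are Galois conjugate and define the same $N_{\lambda}$. So the step fails with probability at most
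\[
\tfrac{2}{3}\cdot 2^{-(a-i-1)}+O(nq^{-n/20}).
\]
Hence (E1) holds with probability at least $c_1-o(1)$, where $c_1 = \prod_{j \geq 0}(1-\frac{2}{3}2^{-j})^2$.

Suppose $\delta=1$ and condition on $V_0$. The restrictions to $V_+$ of the $z$-invariant forms in (E3) lie in an affine subspace of dimension at most $n-s<m$. The form $Q_+$ is uniformly distributed among the forms on $V_+$ of its type. The type of $Q+(\,\cdot\,,u)^2$ is governed by the absolute trace of $Q(u)$, so each type is asymptotically equidistributed over parallel affine hyperplanes. Thus (E3) has conditional probability at least $1/2-o(1)$.

Now consider $X \in \mathcal{X}$. Using one vector of $X$, we see that $X \leq K$ with probability at most $f^{-s+O(1)}$. Using two independent linear forms vanishing on $K$, we get the bound $f^{-2\dim X+O(1)}$. Take the geometric mean of these bounds and apply Lemma \ref{l:est}(i). It follows that some $X$ lies in $K$ with probability at most $f^{-s/2+O(1)}$. We choose $s_0$ so that this is less than $c_1/8$, which completes Case 1.

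\smallskip

\emph{Case 2. $s<s_0$.} Multiplying $x$ by a scalar isometry, we may assume $K=C_V(z)$. Let $u_1,\ldots,u_s$ be the basis of $[V,z]$ obtained by translating a fixed basis of $[V,x]$. It is uniformly distributed among the independent tuples with a fixed Gram datum, and $K=\la u_1,\ldots,u_s\ra^{\perp}$. In the linear case we append a basis of $[V^*,z]$, whose annihilator is $K$, and treat it in the same way.

There is a nondegenerate $P$-submodule $Z$ of $V_+$ with $\dim Z \geq \log n$ and $\sum_{X \leq Z}f^{-\dim X}=o(1)$. Indeed, if some $X$ has dimension at least $\log n$, take the smallest nondegenerate submodule containing it. Otherwise $t \geq n/(2\log n)$, so $f^{\dim X}>r>\sqrt{n}$ for all $X$, and we take a sum of about $\log n$ members of $\mathcal{X}$.

By Lemma \ref{l:vec}(iii), the components of the $u_i$ in the $P$-invariant complement of $Z$ are asymptotically uniform and independent. So by Lemma \ref{l:est}(i), the following event has probability bounded away from $0$: the vectors $u_1,\ldots,u_a$ project to a basis of $V_0$, and $u_1$ has a nonzero component in each $X \not\leq Z$. By Lemma \ref{l:vec}(ii), with probability $1-o(1)$ the vector $u_1$ also has a nonzero component in each $X \leq Z$, and $[V,z] \cap V_0=0$. Together these imply that $K \cap V_0=0$ and that no $X$ lies in $K$. A $z$-invariant subspace meeting $K$ trivially lies in $[V,z]$, so (E1) holds as well.

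Finally, suppose $\delta=1$, so $s>a$. Condition on the components outside $Z$. They determine scalars $\lambda_i$ such that $u=u_s+\sum_{i \leq a}\lambda_iu_i$ lies in $V_+$. Write $u=vz-v$. Every $z$-invariant form $Q$ in (E3) satisfies $Q(u)=(v,u)$, and this value depends only on $x$ and the $\lambda_i$. On the other hand, Lemma \ref{l:vec}(iii) applied to $(Z,Q_+)$ shows that $Q_+(u)$ is asymptotically uniform. So (E3) has conditional probability at least $1/2-o(1)$.
\end{proof}

\begin{prop}\label{p:max}
The probability that $\mathcal{E}$ holds and $\la P,z\ra \ne G$ is $o(1)$.
\end{prop}

\begin{proof}
Suppose $\mathcal{E}$ holds and $\la P,z\ra$ lies in a maximal subgroup $H$. By Aschbacher's theorem, $H$ belongs to one of the collections $\mathcal{C}_1,\ldots,\mathcal{C}_8,\mathcal{S}$ described in \cite{KL}. In Cases 1--5 we only count the restrictions to $V_+$ of the structures preserved by $H$, so the size of $I(V_0)$ plays no role.

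\smallskip

\emph{Case 1. $H$ is reducible.} Let $U$ be a proper nonzero invariant subspace, so $U \leq U_+ \oplus V_0$ where $U_+=U \cap V_+$. Replacing $U$ by $U^{\perp}$, or by its annihilator in $V^*$, we may assume $\dim U_+ \leq m/2$. By (E1) and (E2), $U_+$ contains a vector $v \in \mathcal{B}$ which is not an eigenvector. Then $vz$ lies in $U_+ \oplus V_0$, which has codimension at least $n/4$. There are at most $2^tn$ choices for $(U_+,v)$, so Lemma \ref{l:vec}(i) bounds the probability of this case by $2^tnf^{-n/4+O(1)}=o(1)$.

\smallskip

\emph{Case 2. $H$ transitively permutes the summands of a direct sum decomposition, and $E$ fixes each summand.} Each vector in $\mathcal{B}$ lies in a summand. So there is a non-eigenvector $v \in \mathcal{B}$ and a summand $U$ with $vz \in U \leq U_+ \oplus V_0$, where $U_+=U \cap V_+$.

We claim that $U_+ \oplus V_0$ has codimension at least $n/6$. If $w \geq 2$, this holds because $m \geq 2n/3$. If $w=1$, it holds unless $U_+=V_+$. But then the summands are $V_+$ and $V_0$, which are not isometric.

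The irreducible $E$-submodules of $U \cap X$ form a block of imprimitivity for $P$, or the empty set. So there are at most $2\dim X$ possibilities for $U \cap X$, and Lemma \ref{l:est}(ii) gives $\theta^{o(n)}$ possibilities for $U_+$. We conclude as in Case 1.

\smallskip

\emph{Case 3. $H$ normalizes a field $\F[\omega] \subseteq {\rm End}(V)$ of prime degree $b \leq n/4$ over $\F$.} A basic element centralizes $\omega$, since otherwise all its eigenvalues have multiplicity $n/b$. Thus $\omega$ acts on each irreducible $E$-submodule of $V_+$ as an element of its endomorphism field. Having fixed the minimal polynomial of $\omega$, there are at most $b^{m/b} \leq 3^{m/3}$ possibilities for the action of $\omega$ on $V_+$.

Let $v \in \mathcal{B}$ be a non-eigenvector. Either $vz \in v\F[\omega]$, or the vectors $v,v\omega,vz,v\omega z$ are independent and $v\omega z\pi = vz\pi\omega'$ for a Galois conjugate $\omega'$ of $\omega$. By Lemma \ref{l:vec}(i), these events have probability at most $f^{-3n/4+O(1)}$ and $bf^{-m+O(1)}$. This suffices because $3^{1/3}<2^{3/4}$.

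\smallskip

In the next two cases, $H$ preserves a form or a semilinear map up to scalars, and we note that $E$ preserves it exactly. Indeed, a basic element could only multiply it by a nontrivial scalar if $r$ divides $f-1$. But then $e \leq 2$, so the element fixes a subspace of codimension $2$ pointwise, and this forces the scalar to be $1$.

\smallskip

\emph{Case 4. $G$ is linear and $H$ is the similarity group of a form $\kappa$.} Here $V_0$ and $V_+$ are orthogonal with respect to $\kappa$. The characters of $E$ on $V_+$ are distinct and none is self-dual, so there are at most $3f^{m/2}$ invariant symmetric, alternating or Hermitian forms on $V_+$. Let $v \in \mathcal{B}$ be a non-eigenvector. Then $\phi=\kappa(\,\cdot\,,v) \in V^*$ is also a non-eigenvector, and the restriction of $\phi z$ to $V_+$ is a multiple of $\kappa(\,\cdot\,,vz\pi)$. By Lemma \ref{l:vec}(i) this has probability at most $f^{-m+O(1)}$, which is sufficient.

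\smallskip

\emph{Case 5. $H \leq \F^{\times}{\rm GL}(V^{\sharp})$, where $V^{\sharp}$ is a form of $V$ over a subfield of prime index $b$.} Let $\tau$ be the Frobenius map of order $b$ with fixed space $V^{\sharp}$. It commutes with $E$, so it preserves $V_0$ and each $V_i$. It also preserves the defining form up to a scalar and a field automorphism, and there are $f^{O(1)}$ choices for these. Once they are chosen, any two possibilities for $\tau$ on $V_i$ differ by an element of $D_i$.

If $b \geq 3$ then $\theta^e \geq 8$, so there are at most $\theta^e+1 \leq \theta^{1.1e}$ possibilities on each $V_i$. If $b=2$, two possibilities differ by an element of $D_i$ which they invert. Now $D_i$ is the multiplicative group of a finite field, or the norm one subgroup of a quadratic extension. The involution $\tau$ acts on it as $d \mapsto d^{\pm p^j}$, and this is not inversion because $\tau$ centralizes $y_i$. So $\tau$ inverts at most $\theta^{e/2}+1$ elements, and only one if $\theta^e=2$. This leaves at most $\theta^{0.95e}$ possibilities on each $V_i$.

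Fix $\tau$ on $V_+$, and a basis of $V^{\sharp} \cap V_+$. By (E2), some basis vector, or some sum of two of them, is a non-eigenvector $v$. Moreover $vz\pi$ is a scalar multiple of a vector in $V^{\sharp} \cap V_+$. In the linear case the same holds in $V^*$. By Lemma \ref{l:vec}(i) the probability of this is at most $n^4\theta^{-2m(1-1/b)+O(1)}$, which is sufficient for every $b$.

\smallskip

In the remaining cases we estimate the contribution to $\Sigma(x)$. By \cite[Theorem 1.2]{GLT}, $G$ has $O(n^6+n\log\log q) = \theta^{o(n)}$ classes of maximal subgroups. The centralizer of $x$ in ${\rm End}(V)$ has dimension at most $n(n-s)$, so the centralizer orders in \cite{Wall} give $|x^G| \geq \theta^{sn-O(n)}$. The orbit count in the proof of Lemma \ref{l:vec}(i) gives $|x^G| \geq \theta^{2n-O(1)}$. Since $a^2 \leq sn/2$, we can use the first bound when $s$ exceeds a suitable constant, and the second otherwise. Together with \eqref{e:count} and Lemma \ref{l:est}(iii), this yields an absolute constant $\eta>0$ such that
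\begin{equation}\label{e:small}
n(H,P)\,\fpr(x,G/H) \leq n^w\,|x^G \cap H|\,\theta^{-\eta sn}.
\end{equation}

\smallskip

\emph{Case 6. $H$ is imprimitive and not as in Case 2, or $V$ is the fully deleted permutation module for an alternating group $A_{n+1}$ or $A_{n+2}$ normal in $H$.} In the first situation a basic element moves a summand. Its nontrivial eigenvalues are simple, so the summands are $1$-dimensional and $H$ is monomial. If $e=1$, then the diagonal subgroup of $H$ contains a normal elementary abelian $r$-subgroup of rank $n-1$. This must be $E$, and we are in Case 2. So $e \geq 2$ and the diagonal subgroup is an $r'$-group. In the second situation, $G$ is symplectic or orthogonal and $H \leq \{\pm 1\} \times S_{n+2}$.

In both situations $E \cong (C_r)^w$ embeds in $S_{n+2}$, so
\[
wr \leq n+2 \leq (w+1)(r-1)+2.
\]
Hence $w \leq r+1$ and $w=O(\sqrt{n})$. Up to a scalar, an element of $x^G \cap H$ fixes all but $2s+4$ of the permuted basis vectors. Thus $|x^G \cap H| \leq (nf)^{O(s)}$, and \eqref{e:small} suffices.

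\smallskip

\emph{Case 7. All other subgroups.} By (E3), $H$ is not an orthogonal subgroup of a symplectic group. We claim that $|H| \leq q^{O(n)}$ and that $\nu(h) \geq \sqrt{n}/2$ for all noncentral $h \in H$. Given this, $s \geq \sqrt{n}/2$ and \eqref{e:small} suffices once more.

The claim is clear for extension field subgroups of degree $b>n/4$. For the collections $\mathcal{C}_6$, $\mathcal{C}_7$ and $\mathcal{S}$, the order bound follows from \cite{KL} and \cite[Theorem 4.1]{Lie}, and the bound on $\nu(h)$ from \cite[Theorem 7.1]{GS}.

Finally, suppose $H$ preserves a decomposition $V=A \otimes B$ with $2 \leq \dim A \leq \dim B$. Write a basic element as $y' \otimes y''$. It has a simple eigenvalue, so $y'$ is not scalar and thus $\nu(y' \otimes y'') \geq \dim B$. It follows that $e \geq \dim B$. Also $r$ divides $|{\rm PGL}(A)|$, so $\dim A \geq e' \geq e/2$. Therefore $\dim B \leq 2\dim A$, which gives $|H| \leq f^{4n}$ and $\nu(h) \geq \dim A \geq \sqrt{n/2}$.
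\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prob}]
Propositions \ref{p:event} and \ref{p:max} cover the classical groups whose dimension exceeds an absolute constant, over all finite fields. Theorems \ref{t:ex} and \ref{t:bdd} cover all but finitely many of the remaining groups, and give the final assertion.
\end{proof}

\section{Alternating groups}\label{s:alt}

\begin{thm}\label{t:alt}
The conclusion to Theorem \ref{t:main} holds if $G=A_n$ and $n$ is sufficiently large.
\end{thm}

\begin{proof}
By Sylow's theorem we may work with $S_n$-conjugates $z$ of $x$. Let $\Gamma(z)$ be the bipartite multigraph whose vertices are the orbits of $P$ and of $\la z\ra$, where each point is an edge joining the two orbits that contain it. Then $\la P,z\ra$ is transitive if and only if $\Gamma(z)$ is connected, and this requires $\orb(P)+\orb(x) \leq n+1$. Assume from now on that this inequality holds.

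Each nontrivial orbit of $P$ is partitioned into minimal blocks $\Delta$ of size $r$. The stabilizer in $P$ of a point outside $\Delta$ contains an element inducing an $r$-cycle on $\Delta$. It follows that $\Delta$ lies in a single block of any nontrivial block system of a transitive overgroup of $P$. We now find $z$ such that $\la P,z\ra$ is primitive.

First suppose $P$ is transitive. If $n=r$ there is nothing to prove. Otherwise, choose $z$ which maps two points of some $\Delta$ into different maximal blocks of $P$. Then $\la P,z\ra$ is primitive.

Now suppose $P$ is intransitive. We claim that there exists $z$ such that $\Gamma(z)$ is connected and some point $\alpha$ lies in the same $P$-orbit as $\alpha z$. We use a standard switching argument. If an edge $\mu$ lies on a cycle of $\Gamma(z)$ and an edge $\mu'$ lies in another component, then conjugating $z$ by the transposition $(\mu,\mu')$ merges the two components. A disconnected graph with $n$ edges and at most $n+1$ vertices has a cycle, so we can make $\Gamma(z)$ connected. This proves the claim if $x$ has a fixed point.

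If $x$ has no fixed point, then $\Gamma(z)$ has at most $n$ vertices, because $\orb(P) \leq (n+1)/2$. Start with $\alpha$ and $\alpha z$ in a largest $P$-orbit, which has at least three points. While $\Gamma(z)$ is disconnected, it has a cycle avoiding the edge $\alpha$. So we can always choose $\mu,\mu' \notin \{\alpha,\alpha z\}$, and the claim follows.

Let $O$ be the $P$-orbit containing $\alpha$. By transitivity, there is a point $\alpha' \in O$ with $\alpha' z \notin O$. After conjugating $z$ by an element of ${\rm Sym}(O)$, we may assume that $\alpha$ and $\alpha'$ lie in the same set $\Delta$. In a nontrivial block system for $\la P,z\ra$, some block $B$ then contains $\alpha z$ and $\alpha' z$. The stabilizer of $\alpha' z$ in $P$ is transitive on $O$, so $B$ contains $O$ and is $P$-invariant. It contains $\alpha$ and $\alpha z$, so it is also $z$-invariant. This is a contradiction, and thus $\la P,z\ra$ is primitive.

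The group $P$ contains an $r$-cycle if $r$ is odd, and a double transposition if $r=2$. So if $r \leq n-3$, then $\la P,z\ra=A_n$ by classical theorems of Jordan \cite[Section 3.3]{DM}.

Finally, assume $r \geq n-2$, so $\Delta$ is unique. Every ${\rm Sym}(\Delta)$-conjugate of $z$ generates a transitive, hence primitive, group with $P$. By \cite[Theorem 1.2]{Jones}, for large $n$ a proper primitive overgroup of $P$ lies in a group ${\rm AGL}_d(p)$ or ${\rm P\Gamma L}_d(q)$ in its natural action. These groups fall into $O(\log n)$ classes in $S_n$, and each class has at most $|N_{S_n}(P)| \leq 2n^2$ members containing $P$. Each group has order $n^{O(\log n)}$, and its nontrivial elements move at least $n/2$ points. So only $n^{O(\log n)}$ of our conjugates fail to generate $A_n$ with $P$, and none fails unless $x$ moves at least $n/2$ points. In that case the number of conjugates is at least $|x^{S_n}|/n^2$, which grows at least exponentially with $n$.
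\end{proof}

We can now complete the proofs of the results in Section \ref{s:intro}.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:alt} and the classification, we may assume that $G$ is of Lie type. The cases $r=p$ and $r=2$ are \cite[Proposition 2.3]{BrG} and \cite[Theorem 1]{BuG}. For the other primes, combine Lemma \ref{l:nec} with Theorem \ref{t:prob}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
The least value of $\nu(x)$ is $2$ for orthogonal groups of even dimension, and $1$ for the other classical groups. In addition, $a=\dim C_V(P)$ has the same parity as $n$ if $G$ is symplectic or orthogonal. The criterion now follows from Theorem \ref{t:main}. If $r=3$ then $e \leq 2$, so $a \leq 2$, with equality only for orthogonal groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
Let $r$ and $s$ be the two primes. By \cite{BrG} and Theorem \ref{t:main}, we may assume that $G$ is classical and $r,s \notin\{2,p\}$. Use the notation of Section \ref{ss:syl} for the prime $s$. Let $x=y_1\cdots y_w$ if $e \geq 2$, and let $x=(y_1y_2^{-1})(y_3y_4^{-1})\cdots$, with $\lfloor n/2\rfloor$ factors, if $e=1$. Then $x$ is an $s$-element with $\nu(x) \geq n/2$, so (ii) in Theorem \ref{t:main} does not hold for a Sylow $r$-subgroup.
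\end{proof}

\end{document}
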